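\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}
\usepackage{tikz}
\nolinenumbers
\hideLIPIcs

\newcommand{\paths}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fvs}{\operatorname{fvs}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\NP}{\textsf{NP}}

\title{On the Complexity of the Flip Distance between Plane Spanning Paths}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{flip graph, plane spanning path, flip distance, convex layers, NP-hardness}

\begin{document}

\maketitle

\begin{abstract}
A flip turns a plane spanning path on a point set into another one by exchanging a single edge.
For points in convex position, the minimum number of flips between two given paths can be computed in linear time.
For points in general position, the complexity of this problem has been open, although its counterparts for triangulations, spanning trees, and matchings are known to be \NP-hard.

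We show that the problem is \NP-hard, and that one further convex layer is enough: it is \NP-complete on point sets with two convex layers.
Firstly, we construct pairs of paths whose flip distance we can determine exactly.
It equals the number of edges of the first path that are missing from the second, plus the size of a smallest feedback vertex set of a directed graph of crossing chords.
Secondly, we show that the latter number is \NP-hard to compute.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Many families of geometric objects come with an elementary operation, called a \emph{flip}, that turns one member of the family into a similar one.
The objects and the flips between them form a \emph{flip graph}.
This paper concerns the flip graph of \emph{plane spanning paths}.
Its vertices are the crossing-free straight-line paths through all points of a set $S$ in general position, and two paths are adjacent if they differ by the exchange of one edge.

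Three questions guide the study of a flip graph: whether it is connected, how large its diameter is, and whether distances in it can be computed efficiently.
For paths on points in convex position, all three are answered.
The flip graph is connected~\cite{akl}, its diameter is $2n-6$ for $n\geq5$ points~\cite{changwu}, and distances can be computed in linear time~\cite{lineartime}.
For point sets with two convex layers, Kleist, Kramer, and Rieck~\cite{kkr} prove connectivity, and Avril, Gerard, and da~Fonseca~\cite{quadratic} give a quadratic bound on the diameter.
The third question has remained open, for two layers as well as for arbitrary point sets.
It asks for the complexity of the following problem.

\begin{quote}
\textsc{Path Flip Distance}.
Given a point set $S$ in general position, two plane spanning paths $P$ and $Q$ on $S$, and an integer $K$, decide whether $P$ can be transformed into $Q$ by at most $K$ flips.
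\end{quote}

In the overview of Bjerkevik et al.~\cite[Table~1]{treehardness}, spanning paths are the only structure for which the complexity of the distance under edge exchanges is listed as open in general position.

\subsection{Our contribution}
\label{subsec:contribution}

We show that the problem is hard as soon as the points are allowed to form a second convex layer.
We write $L(S)$ for the number of convex layers of $S$.

\begin{restatable}{theorem}{thmMain}
\label{thm:main}
\textsc{Path Flip Distance} is \NP-hard.
Restricted to point sets $S$ with $L(S)=2$, it is \NP-complete.
\end{restatable}

Together with the algorithm of Aichholzer and Dorfer~\cite{lineartime} for $L(S)=1$, this gives the exact number of layers at which the problem becomes hard.
Our instances have integer coordinates of polynomial magnitude.
They remain hard if the inserted edge of a flip may not cross the deleted one, and also if common edges of $P$ and $Q$ may never be deleted.

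The proof has two parts, which are linked by \emph{chord systems}.
A chord system $\Sigma$ consists of red and blue chords of a circle, where chords of equal colour do not cross.
The crossings between the colours define a directed \emph{conflict graph} $D(\Sigma)$; see \cref{sec:defs} for the definitions.
Let $\fvs(D)$ denote the least number of vertices whose removal makes a directed graph $D$ acyclic.

Firstly, we express this number as a flip distance.
Each flip deletes one edge, so the distance $\dist(P,Q)$ is at least $|P\setminus Q|$.
For our paths, we determine the excess over this bound exactly.

\begin{restatable}{theorem}{thmFormula}
\label{thm:formula}
Given a chord system $\Sigma$, one can compute in polynomial time a point set $S$ in general position with $L(S)=2$ and two plane spanning paths $P$ and $Q$ on $S$ such that
\[
\dist(P,Q)=|P\setminus Q|+\fvs(D(\Sigma)).
\]
\end{restatable}

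Secondly, we show that the excess is hard to compute.

\begin{restatable}{theorem}{thmFVS}
\label{thm:fvs}
Given a chord system $\Sigma$ and an integer $K$, it is \NP-hard to decide whether $\fvs(D(\Sigma))\leq K$.
\end{restatable}

The lower bound in \cref{thm:formula} has to cover sequences that delete common edges or insert arbitrary auxiliary ones.
We handle them by a parity argument that rests on the fact that a path has only two endpoints.

Our results concern distances.
They do not settle the conjecture of Akl, Islam, and Meijer~\cite{akl} that the flip graph is connected for every point set in general position.

\subsection{Related work}
\label{subsec:related}

\subparagraph*{Plane spanning paths.}
Aichholzer et al.~\cite{flipping} classify the flips of a path and prove connectivity for wheel sets and generalized double circles.
Further results on connectivity and on the size of the components are due to Boucard, da~Fonseca, and Rivier~\cite{boucard}.
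Besides their result on two layers, Kleist et al.~\cite{kkr} show that the so-called suffix-independent paths lie in a single component.
Their proof for two layers uses a pair of flips that moves an endpoint into an edge visible from it.
We use the same pair of flips, in both directions, in \cref{lem:retract}.

\subparagraph*{Hardness of flip distances.}
Computing the flip distance is \NP-hard for triangulations of point sets~\cite{lubiw,pilz} and of simple polygons~\cite{polygon}, for plane perfect matchings~\cite{matchings}, and for plane odd matchings~\cite{odd}.
It has recently been shown to be \NP-hard even in convex position, by Bjerkevik et al.~\cite{treehardness} for spanning trees and by Dorfer~\cite{dorfer} for triangulations.

The last two works are the closest to ours.
They relate the flip distance to acyclic sets in conflict graphs, a concept introduced in~\cite{trees}, and reduce from a planar problem.
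We adopt this approach, including the idea from~\cite{treehardness} of letting the initial and the target configuration represent the two sides of a drawing along a line.
Their results do not carry over to paths, for which convex position is easy and every flip involves an endpoint.
Their lower bounds also rely on replacing each edge by many copies, whereas our formula is exact and needs no copies.

\section{Fundamental concepts and tools}
\label{sec:defs}

A finite point set $S$ is in \emph{general position} if no line contains three of its points.
All edges are straight-line segments between points of $S$, and we identify a graph on $S$ with its edge set.
Two edges \emph{cross} if they share a point that is interior to both, and a graph is \emph{plane} if it has no crossing edges.
We write $\paths(S)$ for the set of plane spanning paths on $S$.

Two paths $P,P'\in\paths(S)$ differ by a \emph{flip} if $P'=P-e+f$ for edges $e\in P$ and $f\notin P$.
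The flip is \emph{compatible} if $e$ and $f$ do not cross.
The \emph{flip distance} $\dist(P,Q)$ is the least number of flips that transform $P$ into $Q$.
The \emph{convex layers} of $S$ arise by repeatedly removing the vertices of the convex hull, and $L(S)$ is their number.

\subparagraph*{Jumps.}
If $C$ is a plane spanning cycle and $e,f$ are distinct edges of $C$, then the paths $C-e$ and $C-f$ differ by one compatible flip.
We call it a \emph{jump}, since it can move both endpoints to a different part of the point set.
These are the flips of Type~2 in~\cite{flipping}.

\subparagraph*{Chord systems.}
A \emph{chord system} $\Sigma$ consists of \emph{positions} $1,\dots,N$, each of which is either a \emph{hub} or a \emph{dock}.
Every dock is joined by a \emph{chord} to exactly one hub, its \emph{owner}.
Every dock, together with its chord, is coloured red or blue.
Two chords \emph{cross} if their four ends are distinct and interleave, that is, if they can be written as $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$.
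We require that
\begin{enumerate}[(i)]
\item no two chords of the same colour cross, and
\item every hub owns at least one red and at least one blue chord.
\end{enumerate}

The \emph{conflict graph} $D(\Sigma)$ has the hubs as its vertices.
It has an arc $g\to h$ if a red chord of $g$ crosses a blue chord of $h$.
Chords with the same owner share an end, so $D(\Sigma)$ has no loops.
A \emph{feedback vertex set} is a set of vertices whose removal leaves no directed cycle.
A pair of opposite arcs counts as a cycle.

\subparagraph*{Vertex covers.}
We write $\vc(G)$ for the size of a smallest vertex cover of an undirected graph $G$.
We use two known facts.
Deciding whether $\vc(G)\leq K$ is \NP-complete for planar graphs of maximum degree three~\cite{gareyjohnson}.
Replacing an edge of a graph by a path with two new inner vertices increases $\vc$ by exactly one~\cite{poljak}.

\section{From chord systems to paths on two convex layers}
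\label{sec:construction}

In this section, we fix a chord system $\Sigma$ with $N$ positions and construct $S$, $P$, and $Q$.
Each position becomes a side of a convex polygon, and each chord becomes a pair of edges across the polygon.
The red pairs belong to $P$ and the blue pairs to $Q$.

\subparagraph*{The point set.}
Define the \emph{height} of a point $(x,y)$ as $y-x^2$, and let $\eta=N^2+\frac12$.
We add two auxiliary positions $0$ and $N+1$, which are neither hubs nor docks.
For each $i\in\{0,\dots,N+1\}$, we place two \emph{outer points} of height $0$ at the abscissae
\[
t_i=10N^2 i\qquad\text{and}\qquad t_i+N.
\]
The edge between them is the \emph{side} of position $i$.
The outer points lie on a parabola, so they are the vertices of a convex polygon, and all sides lie on its boundary.

Now let $h$ be a hub that owns $k$ red and $l$ blue docks.
Then $k,l\geq1$ and $k+l<N$.
We place $k+l$ \emph{inner points} of height $\eta$ at the abscissae $t_h+1,\dots,t_h+k+l$.
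From left to right, we denote the points at position $h$ by
\[
a,\ u_1,\dots,u_k,\ v_1,\dots,v_l,\ b,
\]
omitting the index $h$.
This completes the set $S$.
The abscissae of points at different positions differ by at least $9N^2>4\eta$.

Consider the line through two points with abscissae $\alpha\neq\beta$ and heights $\eta_\alpha$ and $\eta_\beta$.
Its height at abscissa $z$ is
\begin{equation}
\label{eq:height}
(z-\alpha)(\beta-z)+\frac{(\beta-z)\,\eta_\alpha+(z-\alpha)\,\eta_\beta}{\beta-\alpha}.
\end{equation}
Indeed, the height is a quadratic function of $z$ with leading coefficient $-1$, so it is determined by its values at $\alpha$ and $\beta$.

\begin{lemma}
\label{lem:layers}
The set $S$ is in general position, and $L(S)=2$.
\end{lemma}

\begin{proof}
Three points of equal height lie on a parabola and are not collinear.
Among any other three points, two have equal height and the height of the third differs from it by $\eta$.
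By~\eqref{eq:height}, the height of the line through the first two differs from their height by an integer at every integer abscissa.
As $\eta$ is not an integer, the line misses the third point.

At the abscissa of an inner point, the side of its hub has height at most $N^2/4<\eta$.
The edge between the leftmost and the rightmost outer point has height more than $(4\eta)^2>\eta$ there.
So all inner points lie inside the polygon of the outer points.
They lie on the parabola $y=x^2+\eta$ and therefore form a single layer.
\end{proof}

\subparagraph*{Spikes and gadgets.}
For a hub $h$, list its red docks in the order in which they appear in the sequence $h-1,h-2,\dots,1,N,N-1,\dots,h+1$.
Assign the points $u_1,\dots,u_k$ to them in this order.
Assign $v_1,\dots,v_l$ to the blue docks of $h$ by the same rule.
The \emph{spike} of a dock consists of the two edges from its assigned point, the \emph{apex}, to the ends of its side.
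It has the colour of the dock.

The \emph{gadget} of $h$ is the set $V_h$ of all points at position $h$ and at the docks of $h$.
The gadgets are pairwise disjoint.
They cover $S$ except for the set $V_*$ of the four points at the auxiliary positions.

We obtain a spanning cycle on $S$ by starting with the boundary of the convex hull and putting each gadget into one of three \emph{states}, see \cref{fig:states}.
\begin{description}
\item[Initial:] Replace the side $ab$ by the path $a,v_1,\dots,v_l,b$, and replace the side of each red dock of $h$ by its spike.
\item[Neutral:] Replace the side $ab$ by the path $a,u_1,\dots,u_k,v_1,\dots,v_l,b$.
\item[Final:] Replace the side $ab$ by the path $a,u_1,\dots,u_k,b$, and replace the side of each blue dock of $h$ by its spike.
\end{description}
We call such a cycle a \emph{state cycle}.
The edges of the three paths from $a$ to $b$ are the \emph{hub edges} of $h$.

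\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85,line join=round]
\foreach \s/\name in {0/initial,5.2/neutral,10.4/final}{
 \begin{scope}[xshift=\s cm]
  \draw[dotted] (1,0)--(0,1.5) (0.5,2.2)--(3.5,2.2) (4,1.5)--(3,0);
  \foreach \p in {(1,0),(3,0),(1.7,0.7),(2.3,0.7),(0,1.5),(0.5,2.2),(3.5,2.2),(4,1.5)}
    {\fill \p circle (1.6pt);}
  \node[left] at (1,0) {$a$}; \node[right] at (3,0) {$b$};
  \node at (1.72,1.08) {$u_1$}; \node at (2.28,1.08) {$v_1$};
  \node at (2,-0.5) {\name};
 \end{scope}}
\draw[thick] (1,0)--(2.3,0.7)--(3,0) (3.5,2.2)--(4,1.5);
\draw[thick,red] (0,1.5)--(1.7,0.7)--(0.5,2.2);
\begin{scope}[xshift=5.2cm]
 \draw[thick] (1,0)--(1.7,0.7)--(2.3,0.7)--(3,0) (3.5,2.2)--(4,1.5) (0,1.5)--(0.5,2.2);
\end{scope}
\begin{scope}[xshift=10.4cm]
 \draw[thick] (1,0)--(1.7,0.7)--(3,0) (0,1.5)--(0.5,2.2);
 \draw[thick,blue] (3.5,2.2)--(2.3,0.7)--(4,1.5);
\end{scope}
\end{tikzpicture}
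\caption{Schematic view of a gadget with one red and one blue dock. Dotted lines stand for the rest of the cycle. The edge $u_kv_1$ occurs only in the neutral state.}
\label{fig:states}
\end{figure}

\begin{lemma}
\label{lem:crossings}
Among the convex hull edges, hub edges, and spike edges, only the following pairs can cross:
\begin{enumerate}[(1)]
\item the edges $av_1$ and $u_kb$ of the same hub, and
\item an edge of a red spike and an edge of a blue spike whose chords cross or have the same owner.
\end{enumerate}
Conversely, if two chords cross, then both edges of one spike cross both edges of the other.
\end{lemma}

\begin{proof}
Convex hull edges are not crossed by any edge.
Consider an edge from an inner point with abscissa $\sigma$ to an outer point with abscissa $\tau$.
By~\eqref{eq:height}, its height at an abscissa $z$ between $\sigma$ and $\tau$ is
\begin{equation}
\label{eq:spike}
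\eta+|z-\sigma|\left(|z-\tau|-\frac{\eta}{|\sigma-\tau|}\right).
\end{equation}

We start with two hub edges, which can only meet if they belong to the same hub.
For a hub edge at $a$ or $b$, we have $|z-\tau|\,|\sigma-\tau|<N^2<\eta$.
So its height is less than $\eta$, except at its inner endpoint.
Every other hub edge joins two consecutive inner points.
Its height at $z$ lies between $\eta$ and $\eta+\|z\|$, where $\|z\|$ is the distance from $z$ to the nearest integer.
Hence two hub edges can only cross if one is incident to $a$ and the other to $b$.
Among these pairs, only $av_1$ and $u_kb$ have overlapping ranges of abscissae.

Next, consider a spike edge and an abscissa $z$ of it that lies in $[t_h,t_h+N]$ for some hub $h$.
Then $|z-\tau|$ and $|\sigma-\tau|$ both exceed $4\eta$, so the height~\eqref{eq:spike} is at least $\eta+2|z-\sigma|$.
A hub edge has height at most $\eta+\|z\|\leq\eta+|z-\sigma|$ at $z$.
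Thus a spike edge can meet a hub edge only in its apex, which is not a crossing.

The same estimate shows that a spike edge passes strictly above every inner point whose abscissa lies strictly between $\sigma$ and $\tau$.
It also passes strictly above every such outer point, because its height is positive there.
Consequently, two spike edges with four distinct endpoints cross if and only if their ranges of abscissae interleave.
Indeed, if the ranges are nested, then the wider edge passes above both ends of the other.
If they interleave, then each edge passes above one end of the other.

For spikes with different owners, the ranges interleave exactly if the chords cross.
This gives the converse statement.
By condition~(i), it also excludes crossings between spikes of equal colour with different owners.
Finally, consider the spikes of one colour at one hub.
From left to right, their apices are assigned first to the docks on the left, from nearest to farthest, and then to the docks on the right, from farthest to nearest.
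So the ranges of edges from two such spikes are nested or disjoint.
\end{proof}

\begin{corollary}
\label{cor:plane}
A state cycle is plane if and only if $D(\Sigma)$ has no arc $g\to h$ such that the gadget of $g$ is initial and the gadget of $h$ is final.
\end{corollary}

\subparagraph*{The two paths.}
Let $C_P$ and $C_Q$ be the state cycles in which all gadgets are initial and final, respectively.
Both are plane by \cref{cor:plane}.
Let $e_P$ be the side of position $0$ and $e_Q$ the side of position $N+1$.
We define
\[
P=C_P-e_P\qquad\text{and}\qquad Q=C_Q-e_Q.
\]
The symmetric difference $P\triangle Q$ consists of $e_P$, $e_Q$, and a set $\Delta_h$ of edges within $V_h$ for each hub $h$.
The edges of $\Delta_h$ that belong to $P$ are the $2k$ red spike edges, the $l+1$ edges of the path $a,v_1,\dots,v_l,b$, and the $l$ sides of the blue docks.
Writing $d_h=k+l$ for the number of docks of $h$, we obtain
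\begin{equation}
\label{eq:difference}
|P\setminus Q|=1+\sum_h(2d_h+1).
\end{equation}

\section{The flip distance of the two paths}
\label{sec:distance}

In this section, we prove \cref{thm:formula}.
The idea is that a gadget can pass from its initial to its final state in one go, without wasting a flip.
Pausing in the neutral state costs exactly one additional flip, because the edge $u_kv_1$ has to be inserted and later deleted.
The gadgets that pause must break all cycles of the conflict graph.

\subparagraph*{The upper bound.}
We first describe how to remove the spikes of one gadget.

\begin{lemma}
\label{lem:retract}
Let $C$ be a plane state cycle, and let $C'$ arise from $C$ by making the gadget of a hub $h$ neutral.
\begin{enumerate}[(1)]
\item If the gadget is initial in $C$, then $2k$ compatible flips transform $C-av_1$ into $C'-u_kv_1$.
\item If the gadget is final in $C$, then $2l$ compatible flips transform $C-u_kb$ into $C'-u_kv_1$.
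\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $u_0=a$, so that $C-av_1$ is a path from $v_1$ to $u_0$.
For $j=1,\dots,k$, assume that the current path leads from $v_1$ to $u_{j-1}$.
It contains the spike with apex $u_j$, whose other two points we call $c$ and $c'$ in their order along the path.
We replace $u_jc'$ by $u_ju_{j-1}$, and then $cu_j$ by $cc'$:
\begin{align*}
& v_1,\dots,c,\,u_j,\,c',\dots,u_{j-1}\\
\longrightarrow\quad & v_1,\dots,c,\,u_j,\,u_{j-1},\dots,c'\\
\longrightarrow\quad & v_1,\dots,c,\,c',\dots,u_{j-1},\,u_j.
\end{align*}
The inserted edges $u_ju_{j-1}$ and $cc'$ occur in none of the pairs listed in \cref{lem:crossings}.
So both steps are compatible flips.
After round $k$, we have reached $C'-u_kv_1$.

For (2), the endpoint $u_k$ stays fixed.
The other endpoint starts at $b$ and collects $v_l,\dots,v_1$ in the same way.
\end{proof}

\begin{lemma}
\label{lem:upper}
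If $F$ is a feedback vertex set of $D(\Sigma)$, then $P$ can be transformed into $Q$ by at most $|P\setminus Q|+|F|$ compatible flips, none of which deletes an edge of $P\cap Q$.
\end{lemma}

\begin{proof}
We change the states of the gadgets in three phases.
\begin{enumerate}[(1)]
\item The gadgets of the hubs in $F$ change from initial to neutral.
\item The other gadgets change from initial to final, in a topological order of $D(\Sigma)-F$.
\item The gadgets of the hubs in $F$ change from neutral to final.
\end{enumerate}
When the gadget of $h$ becomes final, no hub $g$ with an arc $g\to h$ has an initial gadget any more.
By \cref{cor:plane}, all state cycles in this schedule are plane.

Between two changes, our path is the current state cycle minus one edge.
Each change starts with at most one jump, which makes the required edge the missing one.
In phase~(1), we jump to $av_1$ and apply \cref{lem:retract}(1).
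In phase~(2), we do the same and then apply \cref{lem:retract}(2) in reverse; no jump is needed in between.
In phase~(3), we jump to $u_kv_1$ and apply \cref{lem:retract}(2) in reverse.
A last jump to $e_Q$ yields $Q$.

A hub $h\notin F$ accounts for at most $2d_h+1$ flips, and a hub $h\in F$ for at most $2d_h+2$.
By~\eqref{eq:difference}, the total is at most $|P\setminus Q|+|F|$.
Every deleted edge lies in $P\setminus Q$ or is one of the edges $u_kv_1$, which belong to neither path.
\end{proof}

\subparagraph*{The lower bound.}
We call an edge set $Z$ \emph{balanced} at a point if the point is incident to equally many edges of $Z\cap P$ and of $Z\setminus P$.
The following statement says that a gadget cannot be left half-finished unless some degree in it has changed.

\begin{lemma}
\label{lem:atomic}
If $Z\subseteq\Delta_h$ is balanced at every point of $V_h$, then $Z=\emptyset$ or $Z=\Delta_h$.
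\end{lemma}

\begin{proof}
Each end of the side of a dock is incident to exactly two edges of $\Delta_h$, namely the side and one spike edge.
One of them lies in $P$ and the other in $Q$.
Hence $Z$ contains either all or none of the three edges of the triangle formed by a side and its spike.

The point $u_j$ is incident to two spike edges in $P$ and to two edges of the path $a,u_1,\dots,u_k,b$ in $Q$.
As $Z$ contains both or none of the former, it contains all four or none of them.
Consecutive points $u_j$ share an edge.
So $Z$ contains either this path and all red triangles of $h$, or none of their edges.
The same holds for the path $a,v_1,\dots,v_l,b$ and the blue triangles.
Finally, the only edges of $\Delta_h$ at $a$ are $av_1\in P$ and $au_1\in Q$, so the two choices agree.
\end{proof}

\begin{lemma}
\label{lem:lower}
Every flip sequence from $P$ to $Q$ has length at least $|P\setminus Q|+\fvs(D(\Sigma))$.
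\end{lemma}

\begin{proof}
Let $P=P_0,P_1,\dots,P_\ell=Q$ be a flip sequence.
We call an edge on $S$ \emph{extra} if it is inserted by some flip and deleted by some flip, in either order.
Let $X$ be the set of extra edges.
An edge outside $X$ is inserted or deleted exactly once if it belongs to $P\triangle Q$, and never otherwise.
Every edge of $P\setminus Q$ and every edge of $X$ is deleted at least once, and an edge in both sets is deleted at least twice.
Therefore
\[
\ell\geq|P\setminus Q|+|X|,
\]
and it suffices to find a feedback vertex set of size at most $|X|$.

Define a multigraph $H$ whose nodes are the hubs and one further node $*$.
For each extra edge with one end in $V_g$ and the other in $V_h$, we add an edge $gh$ to $H$; it is a loop if $g=h$.
A component of $H$ is \emph{light} if it does not contain $*$ and is a tree.
In particular, a light component has neither loops nor parallel edges.
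Choose one hub from each light component as its \emph{representative}, and let $F$ be the set of all other hubs.

Consider a component with $\nu$ nodes.
If it is light or contains $*$, then it contributes $\nu-1$ hubs to $F$ and has at least $\nu-1$ edges.
Otherwise, it contributes $\nu$ hubs and has at least $\nu$ edges.
Thus $|F|\leq|X|$.
It remains to show that the representatives induce an acyclic subgraph of $D(\Sigma)$.

Let $h$ be the representative of a light component $T$, and let $V_T$ be the union of the gadgets of the hubs in $T$.
Write $Z_j=P\triangle P_j$.
We say that $h$ is \emph{in progress} at time $j$ if $Z_j$ contains some, but not all, edges of $\Delta_h$.

\begin{claim}
\label{clm:endpoints}
If $h$ is in progress at time $j$, then both endpoints of $P_j$ lie in $V_T$.
\end{claim}

\begin{claimproof}
Every edge of $Z_j$ is extra or belongs to $P\triangle Q$.
Hence no edge of $Z_j$ has exactly one end in $V_T$.
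So the sum of the degrees of the points of $V_T$ has the same parity in $P_j$ as in $P$.
All these points have degree two in $P$, and thus $V_T$ contains either both endpoints of $P_j$ or none.

Suppose that it contains none.
Then $Z_j$ is balanced at every point of $V_T$.
In particular, the edges of $Z_j$ within $V_T$ form a graph with even degrees, and every cut of this graph has an even number of edges.
Let $e$ be an extra edge within $V_T$.
Removing the corresponding edge from the tree $T$ splits $V_T$ into two parts, and no edge of $Z_j$ other than $e$ can join them.
Hence $e\notin Z_j$.
It follows that all edges of $Z_j$ at points of $V_h$ belong to $\Delta_h$.
So $Z_j\cap\Delta_h$ is balanced at every point of $V_h$.
By \cref{lem:atomic}, the hub $h$ is not in progress, a contradiction.
\end{claimproof}

Since $T$ has no loop, no edge of $\Delta_h$ is extra.
So $Z_j\cap\Delta_h$ grows monotonically from $\emptyset$ to $\Delta_h$, and the times at which $h$ is in progress form an interval $I_h$.
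This interval is not empty, because a flip changes two edges and $|\Delta_h|>2$.
By \cref{clm:endpoints}, the intervals of different representatives are disjoint.

Let $g\to h$ be an arc between two representatives, and suppose that $I_h$ precedes $I_g$.
Let $j$ be the last time in $I_h$.
No edge of $\Delta_g$ has changed by then, so $P_j$ contains all red spike edges of $g$.
The path $P_{j+1}$ contains all blue spike edges of $h$, so $P_j$ contains at least one edge of each blue spike of $h$.
By the converse statement of \cref{lem:crossings}, the path $P_j$ is not plane, a contradiction.
Hence $I_g$ precedes $I_h$.
The order of the intervals is therefore a topological order of the representatives.
\end{proof}

\thmFormula*

\begin{proof}
The construction of \cref{sec:construction} takes polynomial time.
The properties of $S$ are given by \cref{lem:layers}, and the formula by \cref{lem:upper,lem:lower}.
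\end{proof}

\section{Feedback vertex sets in conflict graphs}
\label{sec:hardness}

In this section, we prove \cref{thm:fvs} and deduce \cref{thm:main}.
We represent every edge of a planar graph by two opposite arcs of a conflict graph.
The chords create many further arcs, and we arrange for all of these to agree with one linear order.

A \emph{zigzag graph} is a graph on the vertex set $\{1,\dots,m\}$ with two kinds of edges.
A \emph{short edge} has the form $\{i,i+1\}$.
A \emph{long edge} joins two vertices of equal parity, which are then called \emph{partners}.
We require that every vertex has at most one partner, and that no two long edges of the same parity interleave.

\begin{lemma}
\label{lem:zigzag}
Given a zigzag graph $G$ and an integer $K$, it is \NP-hard to decide whether $\vc(G)\leq K$.
\end{lemma}

\begin{proof}
Let $G_0$ be a planar graph with $n_0$ vertices, all of degree between one and three.
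Compute a plane straight-line drawing of $G_0$~\cite{fpp}, and shear it so that the vertices have distinct abscissae.
Take a horizontal line below the drawing, and raise from it a narrow peak up to each vertex.
We make the peaks so narrow that they are disjoint and that their flanks are steeper than all edges.
This yields an $x$-monotone curve $\gamma$ through all vertices, which every edge crosses at most $2n_0$ times.
The crossings cut each edge into \emph{arcs} that lie alternately above and below $\gamma$.
Every arc at a vertex of $G_0$ lies above $\gamma$.

We now walk along $\gamma$ from left to right.
Each vertex and each crossing receives a group of the next unused positive integers.
All groups have even size, so each begins with an odd number.
\begin{itemize}
\item A crossing receives two integers, joined by a short edge.
Its upper arc is attached to the odd one and its lower arc to the even one.
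\item A vertex of degree $d$ receives $2d$ integers.
The first $2d-1$ of them are joined into a path by short edges, and the last one stays isolated.
The $d$ arcs at the vertex are attached to the $d$ odd integers of the group, in their order from left to right.
\end{itemize}
Every arc becomes a long edge, and every integer is attached to at most one arc.
The upper arcs join odd integers and the lower arcs join even integers.
Arcs on the same side of $\gamma$ do not cross, so the result is a zigzag graph $G$.

Identify a vertex of $G_0$ with the third integer of its group if $d=3$, and with the first one otherwise.
Then, apart from isolated vertices, $G$ is a subdivision of $G_0$.
An edge of $G_0$ receives two subdivision vertices for each crossing, and zero or two at each end.
So every edge is subdivided an even number of times.
If there are $2q$ subdivision vertices in total, then $\vc(G)=\vc(G_0)+q$.
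As $G$ and $q$ can be computed in polynomial time, the lemma follows from~\cite{gareyjohnson}.
\end{proof}

\thmFVS*

\begin{proof}
Let $G$ be a zigzag graph on $\{1,\dots,m\}$.
We construct in polynomial time a chord system $\Sigma$ with one hub for each vertex such that $\fvs(D(\Sigma))=\vc(G)$.
The theorem then follows from \cref{lem:zigzag}.

Each vertex $i$ owns a \emph{guard chord} and a \emph{skip chord}.
It also owns a \emph{link chord} if $\{i,i+1\}$ is an edge, and a \emph{partner chord} if it has a partner.
Skip and partner chords are \emph{primary}; they are red for odd $i$ and blue for even $i$.
Guard and link chords have the other colour.
So every hub owns chords of both colours.

The positions are arranged in consecutive blocks $1,\dots,m+2$.
Block $i$ contains those of the following positions that exist, in this order:
\begin{enumerate}[1.]
\item the dock of the guard chord of $i$,
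\item the dock of the link chord of $i-1$,
\item the dock of the skip chord of $i-2$,
\item the dock of the partner chord that is owned by the partner of $i$,
\item the hub $i$.
\end{enumerate}

\begin{claim}
\label{clm:chords}
The following pairs of chords cross whenever both chords exist:
\begin{enumerate}[(a)]
\item the guard chord of $i$ and the link chord of $i-1$,
\item the guard chord of $i$ and the skip chord of $i-2$,
\item the guard chord of $i$ and the partner chord of the partner of $i$,
\item the skip chords of $i$ and $i+1$.
\end{enumerate}
Every other crossing pair consists of two primary chords whose owners have different parity.
\end{claim}

\begin{claimproof}
The guard chord of $i$ encloses exactly the entries 2--4 of block $i$.
It crosses the chords that dock there and no others, which gives (a)--(c).
The link chord of $i-1$ encloses only entry 1 of block $i$, so its only crossing is (a).
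The skip chords of $i$ and $i+1$ join the blocks $i,i+2$ and $i+1,i+3$, respectively, which gives (d).

It remains to exclude crossings between primary chords whose owners have equal parity.
The ends of such chords are among the entries 3--5 of blocks of that parity.
The skip chord of $i$ encloses only block $i+1$ and the entries 1 and 2 of block $i+2$, and hence none of these ends.
Partner chords that come from different long edges end in four distinct blocks, which do not interleave.
Finally, for a long edge $\{i,j\}$ with $i<j$, the partner chord of $j$ encloses both ends of the partner chord of $i$.
\end{claimproof}

In each crossing pair, the two chords have different colours.
Thus $\Sigma$ is a chord system.
By \cref{clm:chords}, the arcs of $D(\Sigma)$ are as follows.
\begin{itemize}
\item By (a), every short edge gives an arc from its even end to its odd end.
\item By (b), there are arcs $i-2\to i$ for odd $i$, and $i\to i-2$ for even $i$.
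\item By (c), applied to both partners, every long edge gives arcs in both directions.
\item All remaining arcs come from two primary chords and lead from an odd to an even vertex.
By (d), such an arc exists between any two consecutive vertices.
\end{itemize}

In particular, the ends of every edge of $G$ are joined by two opposite arcs.
So every feedback vertex set of $D(\Sigma)$ is a vertex cover of $G$.
Conversely, removing a vertex cover destroys all arcs of the first and the third kind.
The arcs of the other two kinds point forwards in the order
\[
1,3,5,\dots,6,4,2,
\]
which lists the odd vertices increasingly and then the even vertices decreasingly.
So every vertex cover is a feedback vertex set, and $\fvs(D(\Sigma))=\vc(G)$.
\end{proof}

\thmMain*

\begin{proof}
Given a chord system $\Sigma$ and an integer $K$, construct $S$, $P$, and $Q$ as in \cref{thm:formula}.
Then $\fvs(D(\Sigma))\leq K$ if and only if $\dist(P,Q)\leq|P\setminus Q|+K$.
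By \cref{thm:fvs}, the problem is \NP-hard for $L(S)=2$.

For membership in \NP, we use the result of Avril et al.~\cite{quadratic} that any two plane spanning paths on $n$ points with two convex layers are joined by $O(n^2)$ flips.
A shortest flip sequence is therefore a certificate of polynomial size.
The hardness proof does not depend on this result.
\end{proof}

After scaling by two, all coordinates of $S$ are integers of magnitude $O(N^6)$.
Moreover, \cref{lem:lower} holds for arbitrary flip sequences, while the sequence of \cref{lem:upper} uses only compatible flips and keeps all common edges.
Hence the problem stays \NP-hard under either or both of these restrictions, as announced in \cref{subsec:contribution}.

\section{Discussion}
\label{sec:discussion}

We have shown that shortest flip sequences between plane spanning paths are hard to find on point sets with two convex layers.
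This holds although the flip graph of such a set is connected and has polynomial diameter.
In our instances, the difficulty lies entirely in choosing the order in which the gadgets are processed.

Two questions on distances remain.
Firstly, our short flip sequences use jumps, which move both endpoints.
They are not available in the subgraph of paths with a fixed endpoint studied in~\cite{flipping,kkr}, and our reduction does not determine the complexity of distances in that subgraph.
Secondly, we reduce from a planar problem, so our proof does not rule out a polynomial-time approximation scheme, either for two layers or in general.

Finally, we prove membership in \NP\ only for two layers.
For arbitrary point sets, it would follow from a polynomial bound on the diameter of each component of the flip graph.
Such a bound remains open, as does the connectivity conjecture itself.

\begin{thebibliography}{99}

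\bibitem{odd}
O.~Aichholzer, S.~Brenner, J.~Dorfer, H.~P.~Hoang, D.~Perz, C.~Rieck, and F.~Verciani.
Flipping odd matchings in geometric and combinatorial settings.
In \emph{Graph Drawing and Network Visualization (GD)}, 2025.

\bibitem{lineartime}
O.~Aichholzer and J.~Dorfer.
A linear time algorithm for the flip distance between plane spanning paths in convex point sets.
\emph{Computing in Geometry and Topology}, 5:2:1--2:17, 2026. See also arXiv:2507.02740.

\bibitem{flipping}
O.~Aichholzer, K.~Knorr, W.~Mulzer, J.~Obenaus, R.~Paul, and B.~Vogtenhuber.
Flipping plane spanning paths.
In \emph{WALCOM}, LNCS 13973, pages 49--60, 2023.

\bibitem{polygon}
O.~Aichholzer, W.~Mulzer, and A.~Pilz.
Flip distance between triangulations of a simple polygon is NP-complete.
\emph{Discrete \& Computational Geometry}, 54:368--389, 2015.

\bibitem{akl}
S.~G.~Akl, M.~K.~Islam, and H.~Meijer.
On planar path transformation.
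\emph{Information Processing Letters}, 104:59--64, 2007.

\bibitem{quadratic}
S.~Avril, Y.~Gerard, and G.~D.~da~Fonseca.
Quadratic reconfiguration of plane spanning paths on two-layer point sets.
arXiv:2611.03299, 2026.

\bibitem{matchings}
C.~Binucci, F.~Montecchiani, D.~Perz, and A.~Tappini.
Flipping matchings is hard.
Preprint, 2025.

\bibitem{treehardness}
H.~B.~Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flip distance of non-crossing spanning trees: NP-hardness and improved bounds.
In \emph{Symposium on Computational Geometry (SoCG)}, 2026. arXiv:2603.22262.

\bibitem{trees}
H.~B.~Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flipping non-crossing spanning trees.
In \emph{Symposium on Discrete Algorithms (SODA)}, 2025. arXiv:2410.23809.

\bibitem{boucard}
V.~Boucard, G.~D.~da~Fonseca, and B.~Rivier.
Further connectivity results on plane spanning path reconfiguration.
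arXiv:2407.00244, 2024.

\bibitem{changwu}
J.-M.~Chang and R.-Y.~Wu.
On the diameter of geometric path graphs of points in convex position.
\emph{Information Processing Letters}, 109:409--413, 2009.

\bibitem{dorfer}
J.~Dorfer.
Flip distance between triangulations of convex polygons is NP-complete.
arXiv:2602.22874, 2026.

\bibitem{fpp}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica}, 10:41--51, 1990.

\bibitem{gareyjohnson}
M.~R.~Garey and D.~S.~Johnson.
The rectilinear Steiner tree problem is NP-complete.
\emph{SIAM Journal on Applied Mathematics}, 32:826--834, 1977.

\bibitem{kkr}
L.~Kleist, P.~Kramer, and C.~Rieck.
On the connectivity of the flip graph of plane spanning paths.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2024)}, LNCS 14760, pages 327--342. arXiv:2407.03912.

\bibitem{lubiw}
A.~Lubiw and V.~Pathak.
Flip distance between two triangulations of a point set is NP-complete.
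\emph{Computational Geometry}, 49:17--23, 2015.

\bibitem{pilz}
A.~Pilz.
Flip distance between triangulations of a planar point set is APX-hard.
\emph{Computational Geometry}, 47:589--604, 2014.

\bibitem{poljak}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Commentationes Mathematicae Universitatis Carolinae}, 15:307--309, 1974.

\end{thebibliography}

\end{document}
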